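# Manybody Interferometry with Guaranteed Adiabaticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manybody Ramsey interferometry reads the chemical potential of a quantum fluid out of a single qubit, by adiabatically assembling a superposition of ground states and then taking it apart. Its cost is set by the smallest gap along the way, which is generally unknown and can be exponentially small. Here we remove the need to assume a gap, for every repulsive Bose-Hubbard lattice with unfrustrated tunneling. We prove that the excitation gap at fixed particle number is never smaller than the charge gap. We then prove that tunneling of at least $g$ between all pairs of the $V$ sites makes both gaps at least $2gU/[V(2g+U)]$ at interaction $U$, and at least $2g$ for hardcore bosons, whatever the disorder and filling. A weak common bus thus yields an interferometer that measures chemical potential and pressure to precision $\varepsilon$, with a coherence time polynomial in system size and linear in $1/\varepsilon$.

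## I. Introduction

Synthetic quantum materials are usually assembled by ramping a product state slowly into an entangled one. In superconducting circuits this approach has been used to prepare fluids of light [1] and disordered superfluids [2]. As lattices grow beyond the reach of exact diagonalization, it becomes difficult to know how slow is slow enough.

The question is pressing when the ramp is part of the measurement. Roberts *et al.* [3] introduced manybody Ramsey interferometry, in which an ancilla selects which of two eigenstates is assembled and a reversed ramp returns their relative phase to the ancilla. They measured the chemical potential and pressure of a seven-site chain, and later work added ancilla-controlled transport and an echo [4]. Related schemes have been proposed for annealers [5] and digital processors [6]. All presuppose that the states can be prepared. With disorder this can fail, because avoided crossings can be exponentially narrow [7,8].

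Rigorous guarantees have recently begun to appear. Rayudu and Takahashi [9] and Bravyi, Gosset, Liu and Wong [10] proved that a field opens a proportional gap in Lee-Yang spin models, which include hardcore bosons. Wei [11] extended this result to more general generators. For bosons, however, that field is a coherent drive. It mixes the particle-number sectors that form the two arms of the interferometer, and the bounds vanish when number is conserved. At fixed number, Jiang [12] and Wei [11] proved convexity of hardcore ground-state energies, which by itself does not bound excitations. For soft-core bosons, a Gibbs sampler has been analyzed with a gap bound that decays exponentially in system size [13].

In this work we prove an inverse-polynomial gap *within every particle-number sector*, for any repulsive interaction and any disorder, using only number-conserving couplings. This turns the protocol of Ref. [3] into one with an unconditional polynomial run time. The work is theoretical and assumes coherent evolution with ideal single-qubit pulses and readout.

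Section II describes the platform and protocol, and Section III gives the gap bounds. Section IV applies them to thermodynamic measurements. Section V gives a variant for devices without a bus. The proofs are in the Supplementary Information (SI).

## II. The Platform

We consider bosons on $V\ge2$ sites, with $\hbar=1$:

$$
H=-\sum_{i\ne j}t_{ij}a_i^\dagger a_j+\sum_i v_in_i+\frac U2\sum_i n_i(n_i-1). \tag{1}
$$

Here $t_{ij}=t_{ji}\ge0$ and $U>0$. The geometry and the site energies $v_i$ are arbitrary. The transmon chain of Ref. [3], which is probed at the top of its spectrum, takes this form after $H\to-H$ and a choice of sublattice signs.

Let $E_N\le E_N^*$ be the two lowest $N$-particle eigenvalues, with eigenstates $\Psi_N$ and $\Psi_N^*$. The chemical potential, excitation gap and charge gap are

$$
\mu_N=E_{N+1}-E_N,\qquad \Delta_N=E_N^*-E_N,\qquad \Delta^c_N=\mu_N-\mu_{N-1}.
$$

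We assume tunable couplers and one added control, a bus term $-gS^\dagger S$ with $S=\sum_i a_i$. It raises every $t_{ij}$ by $g$. Couplings of this kind arise from a shared detuned resonator [14]. With at most $N+1$ particles,

$$
0\le S^\dagger S\le M,\qquad M=V(N+1).
$$

To measure $\mu_N$ for $N<V$, we start from a Hamiltonian $H_0$ with interaction $U$ and no tunneling. Its site energies are $0$ on $N$ sites, $U/3$ on an ancilla site, and $2U/3$ elsewhere. Its $N$- and $(N+1)$-particle ground states are Fock states that differ by one photon on the ancilla, and each has a gap of at least $U/3$.

We fill the $N$ low sites, apply a $\pi/2$ pulse to the ancilla, and ramp in three legs:

1. Raise the bus from $g=0$ to $g=U/2$.
2. Interpolate linearly from $H_0$ to $H$ at fixed $g$.
3. Lower the bus to a small value $g_1$.

We then hold for a time $T$, reverse the ramp, and read out the ancilla after a second $\pi/2$ pulse.

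## III. Bounding the Excitation Spectrum

The protocol rests on the following bound (SI A–C).

**Result 1.** *Suppose $t_{ij}\ge g\ge0$ for all $i\neq j$. Then for every $N\ge1$,*

$$
\Delta_N\ \ge\ \Delta_N^c\ \ge\ \frac1V\,\frac{2gU}{2g+U}. \tag{2}
$$

*For hardcore bosons with $1\le N\le V-1$,*

$$
\Delta_N\ \ge\ \Delta_N^c\ \ge\ 2g. \tag{3}
$$

The lower bounds do not depend on the disorder, the filling, or how far any $t_{ij}$ exceeds $g$.

The constants cannot be improved. The Tonks gas on an open chain has $\Delta_N=\Delta_N^c$, since both equal the level spacing at the Fermi energy. For $t_{ij}=g$ and $v_i=0$, hardcore bosons have $E_N=-gN(V-N)$, so $\Delta_N^c=2g$. On the same lattice at weak interaction, $\Delta_N^c=U/V+O(U^2)$, which matches Eq. (2).

Some hypothesis like $g>0$ is also necessary. With only local tunneling, a particle shared between two distant identical wells has an exponentially small splitting.

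Two consequences require no bus.

**The interferometer certifies gaps.** The inequality $\Delta_N\ge\mu_N-\mu_{N-1}\ge0$ holds at $g=0$. The difference between two neighboring fringe frequencies is therefore a lower bound on every excitation energy at that filling. This ordering is not a general property of manybody systems: the opposite one has been proved for a class of fractional quantum Hall models [15].

**Any power-law tail suffices.** If $t_{ij}\ge J/r_{ij}^{\alpha}$ in an array of diameter $R$, then Result 1 applies with $g=J/R^\alpha$. A dipolar XY ferromagnet [16] thus has a gap of at least $2J/R^3$ in each magnetization sector, for any pattern of site energies. Linear ramps of the site energies alone are then adiabatic in polynomial time.

## IV. Extracting Thermodynamic Observables

Every Hamiltonian along the ramp has the form of Eq. (1), so Result 1 protects both arms of the interferometer throughout. The residual bus shifts $\mu_N$ by at most $g_1M$. We therefore choose $g_1=\varepsilon/2M$, much as Ref. [10] leaves a small residual field.

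Let $\Lambda\ge U$ bound $\|H\|$ and $\|H_0\|$ for up to $N+1$ particles. It is polynomial in $N$, $V$ and the couplings.

**Result 2.** *For any Hamiltonian (1), any $N<V$ and any $0<\varepsilon\le U$, the protocol determines $\mu_N$ to within $\varepsilon$ with probability at least $1-\delta$. Each run lasts*

$$
O\!\left(\frac{V^3\Lambda^2}{U^3}+\frac{V^3M^3}{\varepsilon}\right). \tag{4}
$$

*It uses $O(n_T\log(n_T/\delta))$ runs, where $n_T=O(1+\log(\Lambda/\varepsilon))$ is the number of hold times. Only the ancilla is measured.*

The proof is in SI D. The schedule depends only on $N$, $V$, $U$, $\Lambda$ and $\varepsilon$, so it needs no knowledge of level crossings. Because the gap is linear in $g$, the duration keeps the $1/\varepsilon$ scaling of single-qubit Ramsey spectroscopy. For hardcore bosons the factors $V^3$ drop out, and $U$ in the protocol becomes any convenient energy scale.

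If $H$ itself is known to have $\Delta_N,\Delta_{N+1}\ge\Delta$, with $0<\Delta\le U$, the bus can be switched off completely during the hold. The second term of Eq. (4) then becomes $V^3M^3/\Delta+1/\varepsilon$. Only the gap at the end of the ramp enters.

The pressure follows by summing chemical potentials on two lattices:

$$
P=E_{N,V}-E_{N,V+1}=\sum_{n=0}^{N-1}\left[\mu_n(V)-\mu_n(V+1)\right].
$$

Measuring each chemical potential to within $\varepsilon/2N$ gives $P$ to within $\varepsilon$ in polynomial time. The same sum gives the ground-energy difference between any two lattices of the form (1).

## V. Removing the Ramps

Without a bus, the path can be avoided altogether by driving the fluid directly. This requires that the matrix element for adding a particle does not collapse as the system grows.

**Result 3.** *On every connected lattice and for every $n\ge0$,*

$$
\sum_i\left|\langle\Psi_{n+1}|a_i^\dagger|\Psi_n\rangle\right|^2\ge1. \tag{5}
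$$

These amplitudes are nonnegative, so a uniform drive of strength $h$ couples $\Psi_n$ to $\Psi_{n+1}$ with matrix element at least $h$. By Result 1, for $n\le N$ every other level is detuned by at least

$$
\Delta_{\min}=\min_{1\le n\le N+1}\Delta_n^c .
$$

The fluid can therefore be addressed like an anharmonic oscillator. Starting from the vacuum, we apply $N$ successive $\pi$ pulses, perform a Ramsey sequence on the last transition, and count photons. At fixed small total error, the pulses take a time $O(V(N+1)^3/\Delta_{\min})$ (SI E).

Unlike Result 2, this bound is conditional. It depends on the charge gaps of $H$, and it excludes the cost of calibrating the pulses.

## VI. Conclusion

We have shown that weak all-to-all tunneling opens a gap in every particle-number sector of a repulsive Bose-Hubbard lattice. Manybody Ramsey interferometry can then measure ground-state thermodynamics in polynomial time, in any geometry and with any disorder. This includes the glassy regime that Ref. [3] proposed as a target.

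The exponents in Eq. (4) are large worst-case bounds, and we do not claim shorter ramps on a seven-site device. Nor do we claim a computational speedup, since related hardcore models admit classical algorithms [17]. The guarantee concerns preparing and interrogating the physical fluid.

Frustrated tunneling and excited states lie outside our proofs. We also leave open whether clean nearest-neighbor lattices always have an inverse-polynomial gap without a bus. By Result 1, it would suffice to bound their charge gap.

---

# Supplementary Information

## Supplement A: The Excitation Gap Exceeds the Charge Gap

We duplicate the system, as in Ginibre's method [18], and order levels by positivity, as done for spins by Lieb and Mattis [19] and for spinor bosons by Katsura and Tasaki [20].

Take two copies with modes $a_i,b_i$ and Hamiltonian $H^{(2)}=H\otimes1+1\otimes H$. Define new modes by

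$$
a_i=(c_i+\mathrm i d_i)/\sqrt2,\qquad b_i=(c_i-\mathrm i d_i)/\sqrt2 .
$$

Then

$$
L_{ij}^\dagger\equiv c_i^\dagger c_j^\dagger+d_i^\dagger d_j^\dagger=a_i^\dagger b_j^\dagger+b_i^\dagger a_j^\dagger,\qquad
c_i^\dagger d_j^\dagger+d_i^\dagger c_j^\dagger=\mathrm i\,(a_i^\dagger a_j^\dagger-b_i^\dagger b_j^\dagger). \tag{S1}
$$

Let $m_i$ be the total occupation of site $i$. Since $a_i^\dagger a_i\,b_i^\dagger b_i=L_{ii}^\dagger L_{ii}/4$,

$$
H^{(2)}=-\sum_{i\ne j}t_{ij}(c_i^\dagger c_j+d_i^\dagger d_j)+\sum_i\Big[v_im_i+\frac U2m_i(m_i-1)-\frac U4L_{ii}^\dagger L_{ii}\Big]. \tag{S2}
$$

All off-diagonal elements in the $c,d$ Fock basis are nonpositive.

Exchanging the copies sends $d\to-d$ and fixes $c$, so the antisymmetric states are those with $N_d$ odd. Let $\mathcal E$ be the lowest antisymmetric energy with $2N$ particles in total. The state $\Psi_N\otimes\Psi_N^*-\Psi_N^*\otimes\Psi_N$ shows that

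$$
\mathcal E\le E_N+E_N^* .
$$

By the sign structure of Eq. (S2), $\mathcal E$ has an eigenvector $\Phi$ with nonnegative $c,d$ amplitudes. Pick a Fock state on which $\Phi$ is positive. Both $N_c$ and $N_d$ are odd. Set aside one $c$ particle, at site $x$, and one $d$ particle, at site $y$. Group the remaining particles into pairs of equal species, at sites $(i_k,j_k)$, and define

$$
\chi=(c_x^\dagger d_y^\dagger+d_x^\dagger c_y^\dagger)\prod_{k=1}^{N-1}L^\dagger_{i_kj_k}|0\rangle .
$$

This vector has nonnegative amplitudes and contains the chosen Fock state, so $\langle\chi|\Phi\rangle>0$.

By Eq. (S1), $\chi$ lies in the sectors $(N_a,N_b)=(N\pm1,N\mp1)$. These sectors are invariant under $H^{(2)}$, so the projection of $\Phi$ onto them is a nonzero eigenvector of energy $\mathcal E$. Hence

$$
E_{N+1}+E_{N-1}\le\mathcal E\le E_N+E_N^*,
$$

which is $\Delta_N\ge\Delta_N^c$. The hardcore case follows by taking $U\to\infty$ on the fixed lattice.

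## Supplement B: The Charge Gap at Finite U

We follow Refs. [11,12] in extracting energy inequalities from a polynomial property preserved in imaginary time. The new steps are a bound on the correlation hole and its conversion into a strict gap. We take $g>0$, since $g=0$ follows by continuity.

### 1. An inequality preserved in imaginary time

We use symmetric first-quantized wavefunctions. Let $m=N+1$, and let $\psi_0,\dots,\psi_m$ be strictly positive wavefunctions of $0,\dots,m$ particles. For a list $X$ of $k\le m-2$ sites, define

$$
A=\psi_k(X),\qquad B_i=\psi_{k+1}(X,i),\qquad C_{ij}=\psi_{k+2}(X,i,j).
$$

Call the family *admissible* if, for every such $X$, it obeys the matrix inequality

$$
A\,C\preceq BB^{T}. \tag{S3}
$$

We use two results of Brändén and Huh [21, Theorems 2.25 and 2.10]:

- A homogeneous polynomial of degree $m$ with all coefficients positive is *Lorentzian* if and only if each of its partial derivatives of order $m-2$ has a Hessian with at most one positive eigenvalue.
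- Linear substitutions with nonnegative coefficients preserve the Lorentzian property.

Apply these to

$$
F(y,z)=\sum_{n=0}^m\frac{y^{m-n}}{(m-n)!\,n!}\sum_{x_1,\dots,x_n}\psi_n(x_1,\dots,x_n)\,z_{x_1}\cdots z_{x_n}.
$$

The relevant Hessians are $\begin{pmatrix}A&B^T\\B&C\end{pmatrix}$. Taking a Schur complement shows that $F$ is Lorentzian exactly when the family is admissible.

*One-body step.* Evolving for imaginary time $\tau$ under tunneling and site energies applies the same positive matrix $G$ to each particle. This is the substitution $z\to G^Tz$, so it preserves admissibility.

*Interaction step.* Evolving under the interaction gives

$$
A\to wA,\qquad B\to wQB,\qquad C\to wQ\tilde CQ .
$$

Here $w>0$ is the Boltzmann factor of $X$, $Q=\mathrm{diag}(e^{-\tau Un_i(X)})$, and

$$
\tilde C=C-(1-e^{-\tau U})\,\mathrm{diag}(C_{ii}). \tag{S4}
$$

Since $\tilde C\preceq C$, this step also preserves admissibility.

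The constant family $\psi_n=1$ is admissible. By the Trotter formula, so is $\psi_n(\beta)=e^{-\beta H}1$ for all $\beta\ge0$. By the Perron-Frobenius theorem, $e^{\beta E_n}\psi_n(\beta)$ converges to a strictly positive ground state as $\beta\to\infty$.

### 2. Depth of the correlation hole

Let $\phi$ be the positive ground state of $m$ particles. For a list $X$ of $m-2$ sites, set

$$
C_{ij}=\phi(X,i,j),\qquad K_{ij}=C_{ij}/\sqrt{C_{ii}C_{jj}} .
$$

We claim that

$$
1\le K_{ij}\le1+\frac U{2g}. \tag{S5}
$$

For an admissible family, Eq. (S3) makes $C$ nonpositive on the hyperplane orthogonal to $B$. No $2\times2$ principal block can then be positive definite, so $C_{ij}^2\ge C_{ii}C_{jj}$. Letting $\beta\to\infty$ gives the lower bound.

For the upper bound we use a two-point maximum principle, in the spirit of Ref. [22]. Choose $(X,i,j)$ to maximize $K_{ij}$, and call the maximum $K$. We may assume $K>1$, so that $i\ne j$. The local energy $e=(H\phi)/\phi$ is constant, and therefore

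$$
0=\tfrac12e(X,i,i)+\tfrac12e(X,j,j)-e(X,i,j).
$$

On the right side the site energies cancel and the interactions contribute exactly $U$. Two kinds of tunneling term remain.

A particle of $X$ may hop with amplitude $t$, changing $C$ to $C'$. This contributes

$$
t\left[\frac{C'_{ij}}{C_{ij}}-\frac12\left(\frac{C'_{ii}}{C_{ii}}+\frac{C'_{jj}}{C_{jj}}\right)\right]\le0 .
$$

The sign holds because maximality of $K$ bounds the first ratio by the geometric mean of the other two.

One of the last two particles may hop from $i$ to $k$. This contributes

$$
t_{ik}\left[\frac{C_{kj}}{C_{ij}}-\frac{C_{ik}}{C_{ii}}\right]
=t_{ik}\sqrt{\frac{C_{kk}}{C_{ii}}}\left[\frac{K_{kj}}K-K_{ik}\right]\le0,
$$

because $K_{kj}\le K$ and $K_{ik}\ge1$. Hops from $j$ behave in the same way.

Keeping only the hops $i\to j$ and $j\to i$ gives

$$
0\le U-t_{ij}\left(\sqrt{\frac{C_{jj}}{C_{ii}}}+\sqrt{\frac{C_{ii}}{C_{jj}}}\right)\left(K-\frac1K\right)\le U-2g(K-1).
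$$

This proves Eq. (S5).

### 3. From the correlation hole to the gap

Fix $K'>1+U/2g$. By Eq. (S5) and convergence to the ground state, there is a $\beta_0$ such that all ratios $K_{ij}$ of $\psi_m(\beta)$ are below $K'$ for $\beta\ge\beta_0$.

Fix $\beta>\beta_0$ and divide $[\beta_0,\beta]$ into Trotter steps of length $\tau$. The iterates converge uniformly to the exact trajectory, so for small $\tau$ their ratios also stay below $K'$. Before each interaction step, every matrix $C$ built from $\psi_m$ thus obeys

$$
u^TCu\le K'\Big(\sum_i|u_i|\sqrt{C_{ii}}\Big)^2\le K'V\sum_iu_i^2C_{ii}
$$

for all real $u$. Equation (S4) then gives

$$
\lambda\tilde C\preceq C,\qquad \lambda=\left[1-\frac{1-e^{-\tau U}}{K'V}\right]^{-1}.
$$

We may therefore multiply $\psi_m$ by $\lambda$ after every interaction step and remain admissible. This is because $\psi_m$ enters Eq. (S3) only through $C$, and rescaling it changes none of its ratios $K_{ij}$.

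As $\tau\to0$, the accumulated factor tends to $e^{U(\beta-\beta_0)/K'V}$. A diagonal entry of Eq. (S3) now reads

$$
e^{U(\beta-\beta_0)/K'V}\,\psi_{N-1}(X;\beta)\,\psi_{N+1}(X,i,i;\beta)\le\psi_N(X,i;\beta)^2 .
$$

Comparing exponential rates as $\beta\to\infty$ gives

$$
E_{N+1}+E_{N-1}-2E_N\ge \frac{U}{K'V}.
$$

Letting $K'\downarrow1+U/2g$ completes the proof of Eq. (2).

## Supplement C: The Hardcore Charge Gap

Here we apply the convexity argument of Refs. [11,12] to $H'=H-g\hat N^2$. Let $W_{ij}$ swap sites $i$ and $j$. For hardcore bosons,

$$
\sum_{i<j}W_{ij}=\sum_{i\ne j}a_i^\dagger a_j+\binom V2-\hat N(V-\hat N).
$$

Hence, up to a constant,

$$
H'=-\sum_{i\ne j}(t_{ij}-g)a_i^\dagger a_j-g\sum_{i<j}W_{ij}+\sum_i(v_i-gV)n_i .
$$

Represent each Fock state by the monomial $\prod_iz_i^{n_i}$. A polynomial is *stable* if it has no zero with all $\mathrm{Im}\,z_i>0$. Each Trotter factor of $e^{-\beta H'}$ preserves stability:

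- Site energies rescale the variables by positive numbers.
- For $\tau\ge0$, $e^{\tau a_i^\dagger a_j}$ substitutes $z_j\to z_j+\tau z_i$, which preserves the upper half-plane, and then deletes all monomials containing a square. This deletion preserves stability [23].
- $e^{\tau W_{ij}}$ is proportional to a convex combination of the identity and a transposition of variables. Such combinations preserve stability of multiaffine polynomials [24, Theorem 4.20].

By Hurwitz's theorem, $e^{-\beta H'}\prod_i(1+z_i)$ is stable. Setting all $z_i=z$ gives a polynomial $\sum_np_n(\beta)z^n$ with only real roots, so Newton's inequalities give $p_N^2\ge p_{N-1}p_{N+1}$.

Each sector has a nonnegative ground state, which overlaps the initial vector. Thus $-\beta^{-1}\ln p_n\to E_n-gn^2$. It follows that $\Delta_N^c-2g\ge0$, which completes the proof of Eq. (3).

## Supplement D: Ramp Times and Readout

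### 1. Adiabatic error

Let $H(t)$ be twice continuously differentiable, with a nondegenerate ground state and gap at least $\gamma(t)$. By Ref. [25, Theorem 3], the amplitude that leaves the ground state is at most

$$
\frac{\|\dot H\|}{\gamma^2}\bigg|_{\rm start}+\frac{\|\dot H\|}{\gamma^2}\bigg|_{\rm end}+\int\left(\frac{\|\ddot H\|}{\gamma^2}+\frac{7\|\dot H\|^2}{\gamma^3}\right)dt . \tag{S6}
$$

Consider a sweep of the bus. Let $x$ equal $g$ plus a constant, and suppose that $x\ge x_1>0$ and $\gamma=\kappa x$ throughout, with $\kappa\le M$. We use the power-law schedule $|\dot x|=\nu x^{3/2}$ [25,26], which lasts at most $2/(\nu\sqrt{x_1})$.

The boundary terms of Eq. (S6) total at most $2\nu M/(\kappa^2\sqrt{x_1})$. The integrand is at most $17\nu^2M^2/(2\kappa^3)$. The error is therefore at most $19\nu M^2/(\kappa^3\sqrt{x_1})$, and an error $\eta$ is reached in a time at most

$$
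\frac{38M^2}{\eta\kappa^3x_1}. \tag{S7}
$$

For $g\le U/2$, Eq. (2) gives a gap of at least $g/V$ in both arms. (The vacuum arm at $N=0$ needs no bound.) Suppose also that the gap at $g=0$ is at least $\Delta$. Weyl's inequality then bounds the gap below by

$$
\max\left(\frac gV,\ \Delta-gM\right)\ge\frac1{2V}\left(g+\frac\Delta{2M}\right). \tag{S8}
$$

To check this, use the first entry when $g\ge\Delta/2M$ and the second otherwise.

The three legs take the following times.

1. Equation (S8) applies with $\Delta=U/3$. Taking $\kappa=1/2V$ and $x_1=U/6M$ gives $O(V^3M^3/\eta U)$.
2. The gap is at least $U/2V$, and $\|H-H_0\|\le2\Lambda$. Equation (S6) gives $O(V^3\Lambda^2/\eta U^3)$.
3. Taking $x=g$, $\kappa=1/V$ and $x_1=\varepsilon/2M$ gives $O(V^3M^3/\eta\varepsilon)$.

If $H$ has a known gap $\Delta$, Eq. (S8) instead allows the third leg to reach $g_1=0$ in time $O(V^3M^3/\eta\Delta)$. For hardcore bosons, Eq. (3) replaces $g/V$ by $g$ throughout.

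### 2. Frequency estimation

Each of the six legs maps an exact ground state to within distance $\sqrt2\eta$ of the next one, up to a phase independent of $T$. The final state is therefore within $9\eta$ of the ideal one.

In the ideal state the ancilla carries the phase $\mu'T+\varphi$. Here $\varphi$ does not depend on $T$, and $\mu'$ is the chemical potential of $H-g_1S^\dagger S$. The bus lowers each ground energy by between $0$ and $g_1M$, so $|\mu'-\mu_N|\le\varepsilon/2$.

Take $\eta=1/200$. Each ancilla quadrature then has bias at most $0.09$. By Hoeffding's inequality, $O(\log(n_T/\delta))$ runs per hold time determine $e^{\mathrm i(\mu'T+\varphi)}$ to within $0.2$ at all $n_T$ hold times, with probability at least $1-\delta$. Subtracting the phase at $T=0$ gives $\mu'T$ modulo $2\pi$ to within $0.41$.

We unwrap the phase as in robust phase estimation [27], using $T_k=2^k/3\Lambda$. Since $|\mu'|\le3\Lambda$, the phase at $T_0$ is unambiguous. Each unwrapped phase predicts the next to within $0.82$, and $0.82+0.41<\pi$, so every later branch is fixed.

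We stop at the first $T_k\ge1/\varepsilon$, which is less than $2/\varepsilon$. The total error is at most $0.41\varepsilon+\varepsilon/2<\varepsilon$. This proves Result 2.

## Supplement E: Direct Driving

### 1. Matrix element

We use a loop expansion of the kind developed for spin chains [28]. In the notation of SI A, define *link states*

$$
\chi=c_x^\dagger\prod_{k=1}^nL^\dagger_{i_kj_k}|0\rangle ,
$$

and call their $2n+1$ site labels *ends*. The terms of Eq. (S2) act on them as follows.

- Tunneling moves one end.
- Functions of the $m_i$ act as scalars.
- $L_{ii}$ sums over ways to remove two ends at site $i$. It replaces $L_{ii}^\dagger$ by $4$, or $L^\dagger_{ik}L^\dagger_{il}$ by $2L^\dagger_{kl}$, or $c_i^\dagger L^\dagger_{ik}$ by $2c_k^\dagger$. Then $L_{ii}^\dagger$ restores one link.

For a large constant $s$, the operator $s-H^{(2)}$ thus preserves nonnegative combinations of link states. So does $e^{-\beta H^{(2)}}$.

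Link states are exchange symmetric, have nonnegative $a,b$ amplitudes, and lie in the sectors $(n+1,n)$ and $(n,n+1)$. After normalization, $e^{-\beta H^{(2)}}\chi$ therefore converges to

$$
\Phi=(\Psi_{n+1}\otimes\Psi_n+\Psi_n\otimes\Psi_{n+1})/\sqrt2 .
$$

By Wick's theorem, $\langle\chi|e^{\theta(N_c-N_d)}|\chi'\rangle$ is a sum over site-preserving pairings of the ends of $\chi$ with those of $\chi'$. Each pairing forms one open path, with $\ell_0\ge1$ contractions, and closed loops with $\ell_1,\ell_2,\dots$ contractions. The open path must carry species $c$, while each loop may carry either species. The pairing has weight

$$
e^{\theta\ell_0}\prod_{r\ge1}2\cosh(\theta\ell_r).
$$

At $\theta=0$, the derivative of this weight is at least its value. Hence $\langle\chi|N_c-N_d|\chi'\rangle\ge\langle\chi|\chi'\rangle$ for all link states, and so $\langle\Phi|N_c-N_d|\Phi\rangle\ge1$.

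Finally, $N_c-N_d=\sum_i(a_i^\dagger b_i+b_i^\dagger a_i)$. Its expectation in $\Phi$ is the left side of Eq. (5), which proves Result 3.

### 2. Pulse error

In the frame rotating at $\mu_n$, the driven Hamiltonian is $H_n-hY$, where

$$
H_n=H-E_n-\mu_n(\hat N-n),\qquad Y=S+S^\dagger .
$$

The operator $H_n$ vanishes on $\Psi_n$ and $\Psi_{n+1}$. Let $\Pi$ project onto these two states. Every other eigenvalue of $H_n$ is at least $\Delta_{\min}$. In the sectors $n$ and $n+1$ this follows from $\Delta_k\ge\Delta_k^c$. In the other sectors it follows because $\mu_k$ is nondecreasing. Thus $\mathcal R=H_n^{-1}(1-\Pi)$ has norm at most $1/\Delta_{\min}$.

For an initial state in the range of $\Pi$, let $\psi(t)=e^{\mathrm iht\Pi Y\Pi}\psi(0)$ be the ideal Rabi oscillation. Direct substitution gives

$$
(\mathrm i\partial_t-H_n+hY)(1+h\mathcal RY)\psi=h^2(Y\mathcal RY-\mathcal RY\Pi Y)\psi .
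$$

On the states that appear here, $Y$ has norm at most $\xi=2\sqrt{V(n+3)}$. By Duhamel's formula, the true state differs from $\psi(t)$ by at most $(2h\xi+2h^2\xi^2t)/\Delta_{\min}$.

By Result 3, a $\pi$ pulse takes $t\le\pi/2h$, so its error is $O(hV(n+1)/\Delta_{\min})$. Choose $h$ to be a small constant times $\Delta_{\min}/[V(N+1)^2]$. The summed error of all $N+2$ pulses is then a small constant, and their total duration is $O(V(N+1)^3/\Delta_{\min})$.
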